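\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\Cov}{\mathrm{Cov}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\it Proof of #1.}}{\hfill$\square$\vskip 2mm}

\title{The Directed IDLA forest in dimension three and higher:\\ Brownian branches and coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
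We study the directed forest generated by Internal Diffusion Limited Aggregation (IDLA) in $\Z^d$, $d\geq3$, with sources on a hyperplane. The branch joining a distant site to its root converges, under diffusive scaling, to a non-degenerate Brownian motion. Two such branches coalesce with probability tending to one if and only if $d=3$. Accordingly, the local limit of the forest far from the sources is a single tree if $d=3$ and has infinitely many trees if $d\geq4$. The proofs rest on an exact formula for the effect of one additional particle on the law of a branch.
\end{abstract}

\section{Introduction}

Internal Diffusion Limited Aggregation (IDLA) grows a random subset of $\Z^d$ one site at a time. A simple random walk, called a \emph{particle}, leaves a source and settles at the first vacant site that it meets. The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. The shape of the aggregate is well understood. With one source it is close to a ball \cite{LBG}, with at most logarithmic errors \cite{AG,JLS12,JLS13}, and its averaged fluctuations are Gaussian \cite{JLS14}. See \cite{LS,BSY} for cylinders and \cite{CCR,CCPR1} for sources on a hyperplane.

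The aggregate also has a genealogy. The \emph{parent} of a site is the site from which it was entered by the particle that settled there. A source occupied by one of its own particles is a \emph{root}. Suppose that every site of $\{0\}\times\Z^{d-1}$ emits particles according to a Poisson process with intensity $1$. The resulting \emph{directed IDLA forest} $\FF_\infty$ was constructed by Chenavier, Coupier and Rousselle \cite{CCR} for $d=2$, and by the same authors with Penner in every dimension. They show \cite[Theorems 1.1 and 1.2]{CCPR2} that the forest produced up to a fixed time by the sources in a box a.s.\ stabilizes locally as the box grows, and that the union $\FF_\infty$ of these limits spans $\Z^d$.

The forest was introduced in order to understand the geometry of IDLA branches. The \emph{branch} from a site $o$ is the path formed by $o$ and its successive ancestors. Let $\Delta_n$ be the largest distance between the first coordinate axis and the branch from $(n,0)$. Question~4 of \cite{CCR} asks, in the plane, whether $\Delta_n=o(n)$. The other basic problem for a directed forest is whether its branches coalesce. Drainage networks \cite{GRS} and Poisson trees \cite{FLT} are connected exactly when $d\leq3$; see \cite{GS} for the Directed Spanning Forest. These models are built by local rules from independent variables, so their branches have a Markov or a renewal structure. In IDLA, each edge of a branch comes from a different particle, and its law depends on the whole aggregate. Moreover, a single additional particle modifies the forest along a \emph{chain of changes} \cite[Section 7.2]{CCR} which never stops.\\

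We solve both problems for every $d\geq3$. Our first result (Theorem~\ref{th:clt}) is an invariance principle. There is a constant $\sigma=\sigma(d)\in(0,\infty)$ such that the branch from $(n,0)$, rescaled by $n$ along the axis and by $\sigma\sqrt n$ across it, converges to a standard Brownian motion $(B_s)$ in $\R^{d-1}$. In particular,
\[
\frac{\Delta_n}{\sqrt n}\ \xrightarrow[n\to\infty]{\text{law}}\ \sigma\max_{s\leq1}|B_s| .
\]
Our second result (Theorem~\ref{th:coal}) is that $(n,0)$ and $(n,v)$, with $v\neq0$ fixed, belong to the same tree with probability tending to $1$ if and only if $d=3$. Seen from $(n,0)$, the forest converges locally to a forest $\FF^*$, which is a single tree if $d=3$ and has infinitely many trees if $d\geq4$. We do not treat $d=2$, nor the tree grown from a single source.\\

The starting point is a cancellation inside the chain of changes. This chain can be represented by one independent random walk. At each site of the chain, the walk replaces the parent by the neighbor from which it arrives. If the walk comes from a distance $r$, a boundary Harnack estimate shows that this neighbor has almost the same law as the parent that it replaces. So the walk modifies a given site with probability about $r^{1-d}$, but it modifies the \emph{law} of the parent only by about $r^{-d}$. For $d\geq3$, this makes the upper part of a branch almost independent of the entire earlier history of the aggregate.

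This is not yet a mixing property of the branch, because the branch itself selects the site where it enters the earlier history. To remove this bias we prove a finite energy property, which allows us to lead a branch to a prescribed site at a controlled cost. The use of forced paths is in the spirit of the approximate renewals of Comets and Zeitouni \cite{CZ}. Once mixing is known, the invariance principle follows by the blocking method of Ibragimov \cite{I}. In dimension $3$, coalescence comes from a last-intersection decomposition, a classical tool for intersections of Markov chains (see \cite{LPS} for a criterion of the same type).\\

Section~\ref{sec:cyl} sets up the model on a cylinder and proves the finite energy property. Section~\ref{sec:one} contains the formula for one additional particle. In Sections~\ref{sec:past} and~\ref{sec:mix} we deduce that branches are mixing, and in Section~\ref{sec:loc} we construct $\FF^*$. The two main theorems are proved in Sections~\ref{sec:clt} and~\ref{sec:coal}.

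\section{Construction and first properties on a cylinder}\label{sec:cyl}

\subsection{Construction and notation}

Throughout, $d\geq3$ and $\varepsilon=1/100$. We write $x=(x_1,x^\perp)$ and call $x_1$ the \emph{level} of $x$. A \emph{column} is a line parallel to the first axis. We use the supremum norm $|\cdot|$, with balls $B(x,r)$. For $0\leq j\leq o_1$, we denote by $X_j$ the first site of level $j$ on the branch from $o$. For $x_1\geq1$, the \emph{segment} $\seg(x)$ is the set of sites of the branch from $x$ which precede its first site of level $x_1-1$.

We mostly work on the cylinder $\Z\times(\Z/N\Z)^{d-1}$, with a source at each site of level $0$. The integer $N$ is large, and the starting points of branches and the centers of boxes have their levels in $[0,N/10]$. The constants $C,c>0$ never depend on $N$ or on these levels. The particles form a Poisson process $\Pi$ with intensity $dt\otimes\mu(dq)$, where $\mu$ is the sum over the sources of the laws of the simple random walk. Let $(\GG_t)$ be its filtration, $A_t$ the aggregate at time $t$, and $T(z)$ the \emph{arrival time} of $z$, at which $z$ becomes occupied.

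Let $G_A(x)$ be the expected number of visits to $x$ before leaving $A$, summed over the sources, and put $G_t=G_{A_t}$. An edge $e=(x,z)$ leaving $A_t$ is added at rate $H_t(e)=G_t(x)/(2d)$. A vacant source also becomes a root at rate $1$; we count this as one more edge pointing to it. We write $e\to z$ if $e$ points to $z$, and $H_t(z)=\sum_{e\to z}H_t(e)$. The \emph{state} $s_t$ consists of $A_t$ and the parents of its sites. It is a Markov chain, which jumps from $s$ to $s+e$.

We use the Abelian property \cite{DF}: the law of the final aggregate does not depend on the order in which particles are moved, stopped and released. Also, if two sets $A$ and $A'$ are grown with the same particles, then $\#(A\setminus A')$ never increases. Finally, we use the following standard estimates (see \cite{LL}), where $a,j\geq1$.
\begin{enumerate}[(W1)]
\item A walk started within distance $a$ of a level travels a distance $\rho$ before reaching this level with probability at most $Ca/\rho$.
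\item A walk travels a distance $\rho$ inside a slab of width $a$ with probability at most $Ce^{-c\rho/a}$.
\item In $\Z^d$, a walk from $(j,0)$ first reaches level $0$ at $(0,v)$ with probability at most $Cj(j+|v|)^{-d}$.
\item If $f$ is harmonic and $|f|\leq1$ on $B(x,2\rho)$, its first and second differences on $B(x,\rho)$ are $O(\rho^{-1})$ and $O(\rho^{-2})$. If $f\geq0$ is subharmonic on $B(x,2\rho)$, then $\max_{B(x,\rho)}f\leq C\rho^{-d}\sum_{B(x,2\rho)}f$.
\end{enumerate}

\subsection{The aggregate is flat}

The next lemma says that $|T(z)-2|z_1||$ has an exponential tail, uniformly in the level. Its proof combines ideas from \cite{LBG,AG,LS}.

\begin{lemma}\label{le:flat}
If $|z_1|\leq N^2$, then $\PP(z\notin A_t)\leq Ce^{-c(t-2|z_1|)}$. If $t\leq 2N^2$ and $j\geq t/2$, the expected number of sites $z\in A_t$ with $|z_1|\geq j$ in a given column is at most $Ce^{-c(2j-t)}$.
\end{lemma}

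\begin{prooft}{Lemma~\ref{le:flat}}
Let $1\leq k\leq N^2$ and $S_k=\{|x_1|<k\}$. Stop the particles emitted before time $t$ when they leave $S_k$. Let $B\subset S_k$ be the set where the others settle, and let $\zeta(z)$ be the number of particles stopped at $z$, for $|z_1|=k$. Let $p_y$ be the probability that a walk from $y$ leaves $S_k$ at $z$. By symmetry, $\sum_{y\in S_k}p_y=k-\frac12$, and the sum over one level is at most $1$. Since $d\geq3$, (W3) gives $\sum_yp_y^2\leq C\sum_{j\leq2k}(j^{1-d}+N^{1-d})\leq C$.

Let the settled particles resume their walks. The total number of walks leaving $S_k$ at $z$ is then Poisson with mean $t/2$. Hence
\[
\E\Big[(1+a)^{\zeta(z)}\prod_{y\in B}(1+ap_y)\Big]=e^{at/2}.
\]
With $a=-1/2$ we get $\PP(\zeta(z)=0)\leq Ce^{-(t-2k)/4}$. This proves the first assertion, which is obvious for sources. Applied to thinner slabs, it gives the same bound with $B$ in place of $A_t$.

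For the second assertion we may assume that $2j-t$ is large. After increasing $t$, we may also assume that $t=2k+u$ and $j\geq k+40u$, where $u$ is of order $2j-t$. Put $\Sigma=\sum_{y\in S_k\setminus B}p_y$, so that $\E\Sigma\leq Ce^{-u/4}$. The choice $a=1$ gives $\E[2^{\zeta(z)}e^{-\Sigma}]\leq Ce^{u/2}$. Since
\[
(\zeta(z)-3u)^+\log2\leq2^{\zeta(z)}e^{-\Sigma-2u}+\Sigma,
\]
we get $\E(\zeta(z)-3u)^+\leq Ce^{-cu}$. So $\E(\zeta(z)-\zeta'(z))^+\leq Ce^{-cu}$ if the $\zeta'(z)$ are independent Poisson variables with mean $6u$.

Fill $S_k$, release the particles $\zeta'$, and then release $(\zeta-\zeta')^+$. The result dominates $A_t$, and the last step adds on average at most $Ce^{-cu}$ sites per column. We release $\zeta'$ at rate $1$ per site during a time $6u$. Let $b_i(s)$ be the expected number of occupied sites with $|x_1|\geq k+i$ in a column at time $s$. A particle goes beyond $\{|x_1|=k+i\}$ only if its first site in this set is occupied, and this site is uniformly distributed. Hence $b_0(s)=2s$ and $b_{i+1}'\leq b_i$, so that
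\begin{equation}\label{eq:bi}
b_i(s)\leq 2s^{i+1}/(i+1)!.
\end{equation}
We conclude with $s=6u$ and $i=j-k$.
\end{prooft}

\begin{lemma}\label{le:transfer}
As $N\to\infty$, the law of the parents in any fixed box converges to the corresponding law for $\FF_\infty$.
\end{lemma}

\begin{prooft}{Lemma~\ref{le:transfer}}
A particle can be added to the process at a given time as follows. Let $S$ be an independent walk from its source and, at later times $t$, let $Z_t$ be the first site of $S$ outside $A_t$. When a particle settles at $Z_t$, we use the rest of $S$ as the continuation of this particle. Then $A_t\cup\{Z_t\}$ has the law of the process with the additional particle. The two forests differ only at sites visited by $S$.

Fix $t$ and the box. Start from the sources within distance $M$ of the origin, and add in this way, one at a time, the other particles emitted before $t$. Suppose that a particle from a distant source $x$ modifies the box. Then either its walk travels a distance $|x|/2$ inside $\{|z_1|\leq|x|^{1/2}\}$, or the final aggregate contains a site outside this slab and within distance $|x|$ of $x$. By (W2) and Lemma~\ref{le:flat}, the probability that this happens for some $|x|>M$ tends to $0$ as $M\to\infty$, uniformly in $N$. For fixed $M$, the processes on the cylinder and on $\Z^d$ agree up to time $t$ with probability tending to $1$ as $N\to\infty$. By Lemma~\ref{le:flat}, the box is filled at time $t$ with probability close to $1$ if $t$ is large.
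\end{prooft}

\subsection{Regular boxes}

The \emph{wake} of a site $y$ is a growing set, equal to $\{y\}$ at time $T(y)$. A later particle is a \emph{wake particle} if it visits the current wake, and the site where it settles then joins the wake. Let $k(y)$ be the least $k\geq1$ such that at most $k$ wake particles are emitted up to time $T(y)+k^{-2}$.

For $r\leq10N$, put $K=r^\varepsilon$. Let $\RR(x,r)$ be the event that every $z$ with $|z^\perp-x^\perp|\leq r$ and $\big||z_1|-x_1\big|\leq r$ satisfies the following conditions.
\begin{enumerate}[(R1)]
\item $|T(z)-2|z_1||\leq K$, and the fractional part of $T(z)$ is at least $e^{-K}$.
\item $|G_t(z)-d(t/2-|z_1|)^+|\leq K$ for all $t\leq2x_1+4r$, and $G_{T(z)}(z)\geq e^{-K}$.
\item The ancestor of $z$ of generation $\lceil K^3\rceil$, if it exists, arrives before time $T(z)-10K$.
\item $k(z)\leq K$.
\end{enumerate}
This event belongs to $\GG_{2x_1+4r}$.

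\begin{lemma}\label{le:reg}
We have $\PP(\RR(x,r)^c)\leq Ce^{-r^c}$.
\end{lemma}

\begin{prooft}{Lemma~\ref{le:reg}}
Let $r$ be large. Put $\rho(z)=r+|z^\perp-x^\perp|+\big||z_1|-x_1\big|$ and $f(z)=\sqrt K+\log^2\rho(z)$. By Lemma~\ref{le:flat}, with probability at least $1-Ce^{-c\sqrt K}$ we have $|T(z)-2|z_1||\leq f(z)$ whenever $|z_1|\leq N^2$. We work on this event, up to time $2x_1+4r$.

The function $G_t(z)-d(t/2-|z_1|)$ is harmonic on $A_t$. So it equals $d\,\E_z[|Z_1|-t/2]$, where $Z$ is the exit site of a walk from $z$. We have $\big||Z_1|-t/2\big|\leq Cf(Z)$, and (W1) gives $\PP_z(\rho(Z)>a\rho(z))\leq Ca^{-1/2}$. Therefore
\[
|G_t(z)-d(t/2-|z_1|)^+|\leq Cf(z),
\]
an inequality which is immediate for $z\notin A_t$. This proves the first parts of (R1) and (R2). It also shows that, within distance $Ke^{K^{1/8}}$ of the box, a vacant site is filled at rate at most $C\sqrt K$. The same bound holds for the rate of visits to a site during one unit of time after its arrival. In the estimates below, the process is stopped as soon as one of these bounds on $A_t$ or on the rates fails.

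The second part of (R1) fails at $z$ with probability at most $CK^2e^{-K}$. The same holds for the second part of (R2), because $G_{T(z)}(z)\geq H_{T(z)-}(z)$. If (R3) fails at $z$, then the $k=\lceil K^3\rceil$ sites of some path ending at $z$ arrive in order during a given time interval of length $12K$. This has probability at most $(CK^{3/2})^k/k!$.

For (R4), let $k=\lfloor K\rfloor$. By (W1), a wake particle settles farther than $e^{K^{1/8}}$ from the first wake site that it visits with probability at most $CKe^{-K^{1/8}}$. Until this happens, the first $k+1$ births in the wake are dominated by those of a Yule process with rate $C\sqrt K$. They all occur within a time $k^{-2}$ with probability at most $(C\sqrt K/k^2)^k$. A union bound over $z$ concludes the proof.
\end{prooft}

\subsection{A finite energy property}

Filling some sites \emph{earlier} does not disturb the particles which settle elsewhere. This allows us to prescribe the forest locally.

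\begin{lemma}\label{le:energy}
Let $m$ be an integer, $r\geq C$ and $|2x_1-m|\leq2r$. Given $\GG_m$, choose distinct sites $z_1,\dots,z_k$ in $B(x,r-1)\setminus A_m$ and, for each $i$, a neighbor $z_i'$ of $z_i$ in $A_m\cup\{z_1,\dots,z_{i-1}\}$. Let $\mathcal N$ be the event that $z_1,\dots,z_k$ arrive in this order, that their parents are $z_1',\dots,z_k'$, and that $G_{T(z_k)}\leq r^2$ on $B(x,r)$. If $\Phi\geq0$ is determined by $\GG_m$, by the parents of the other sites and by $(A_t)_{t\geq m+5r}$, then
\[
\E[\Phi;\mathcal N\mid\GG_m]\geq e^{-r^C}\,\E[\Phi;\RR(x,r)\mid\GG_m].
\]
\end{lemma}

\begin{prooft}{Lemma~\ref{le:energy}}
We consider $k$-tuples of particles emitted after time $m$. Given $\Pi$, call $q$ \emph{old} if, in $\Pi+q$, each $q_i$ settles at $z_i$ and $\RR(x,r)$ holds. The emission times then lie in $[m+e^{-K},m+5r]$, and each $z_i$ is filled at rate at most $CK$. Integrating in chronological order, we see that the old tuples have intensity at most $k!\,(CrK)^k$.

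Call $q'$ \emph{new} if its emission times are increasing in $(m,m+e^{-K})$ and each $q_i'$ leaves $A_m\cup\{z_1,\dots,z_{i-1}\}$ through $(z_i',z_i)$. If an old tuple exists, then $G_m\geq e^{-K}$ on $A_m\cap B(x,r)$. In this case the new tuples have intensity at least $(e^{-2K}(2d)^{-k})^k/k!$.

Let $q$ be old and $q'$ be new. By induction over time, every particle of $\Pi$ has the same stopped trajectory in $\Pi+q$ and in $\Pi+q'$: the sites that it crosses are still occupied, and its final site is still vacant. Hence $\Phi(\Pi+q)=\Phi(\Pi+q')$. Moreover, $\mathcal N$ holds in $\Pi+q'$. Its last condition follows from (R2) for $\Pi+q$ at time $2x_1+3r$, since $G_A$ increases with $A$. We conclude by applying the Mecke formula to both sides and using $k\leq(2r)^d$.
\end{prooft}

\section{The effect of one additional particle}\label{sec:one}

From now on the starting site $o$ may be random, but it is independent of $\Pi$. Let $F$ be a bounded function of the branch from $o$ stopped at $X_h$. Then $\E[F\mid\GG_t]=V(s_t)$, where $V(s)$ is the mean of $F$ for the process started from the state $s$. The possible jumps of this martingale are
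\[
\varphi_t(e_0)=V(s_t+e_0)-V(s_t),
\]
where $e_0$ is an edge leaving $A_t$. We always denote the endpoint of $e_0$ by $z_0$.

Let $y$ be a site with $y_1\geq1$ and $T(y)>t$, and let $e_y$ be the edge from its parent to $y$. Let $\nu(e)$ be the probability that a walk whose first step is $e_0$ leaves $A_{T(y)-}$ through $e$, and put $\nu(y)=\sum_{e\to y}\nu(e)$. With $H=H_{T(y)-}$, we set
\[
\theta_t(e_0,y)=\Big|\frac{\nu(e_y)}{H(e_y)}-\frac{\nu(y)}{H(y)}\Big| .
\]
The strong Markov property gives $\sum_{e_0}H_t(e_0)\nu(e)=H(e)$. Hence
\begin{equation}\label{eq:trivial}
\sum_{e_0}H_t(e_0)\,\theta_t(e_0,y)\leq2 .
\end{equation}
Finally, let $\Pi^q$ be obtained by adding a particle $q$ just after time $T(y)$, and put
\[
Q_y(\Phi)=\int\one\{q\text{ visits $y$ before leaving }A_{T(y)}\}\;\E[\Phi(\Pi^q)\mid\GG_{T(y)}]\,\mu(dq).
\]

\begin{proposition}\label{pr:one}
Let $F_y=F\,\one\{y\text{ precedes $X_h$ on the branch}\}$ and $W_y=4k(y)^3$.
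\begin{enumerate}[(i)]
\item We have $|\varphi_t(e_0)|\leq\sum_y\E\big[\one_{T(y)>t}\,\theta_t(e_0,y)\,|Q_y(F_y)|\ \big|\ \GG_t\big]$.
\item If $\Phi\geq0$ is a function of the states after time $T(y)+1$, for instance a function of the forest, then $Q_y(\Phi)\leq\E[\Phi W_y\mid\GG_{T(y)}]$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{pr:one}, (i)}

Suppose first that $F$ is any bounded function of the parents of a finite set $\Gamma$ of sites of positive level. Start the process from a state $s$ at time $0$. Let $S$ be an independent walk whose first step is $e_0$. Let $\bar e_t$ be the edge through which $S$ leaves $A_t$, and let $\nu_t$ be its conditional law given the process. For $e\to y$, let $U_t(e)$ be the mean of $V(s_t+e+e')$, where $e'$ is the edge through which a walk from $y$ leaves $A_t\cup\{y\}$.

We compute the drift of $V(s_t+\bar e_t)$ when $\bar e_t\to y$. The function $V$ has no drift for the IDLA dynamics at the state $s_t+\bar e_t$. In this dynamics, the particles which avoid $y$ act as they do on $s_t$. The others come at rate $H_t(y)$ and lead to the mean value $U_t(\bar e_t)$. Our process has the same jumps of the first kind. Instead of the jumps of the second kind, it adds an edge $e\to y$ at rate $H_t(e)$ and then lets $S$ continue, which leads to the mean value $U_t(e)$. So its drift is
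\[
\sum_{e\to y}H_t(e)U_t(e)-H_t(y)U_t(\bar e_t).
\]
This vanishes if $y\notin\Gamma$, since $U_t(e)$ then does not depend on $e\to y$. Moreover $V(s_t+\bar e_t)=V(s_t)$ as soon as $\Gamma\subset A_t$. Averaging over $S$, we obtain the exact formula
\begin{equation}\label{eq:exact}
V(s+e_0)-V(s)=\E\int_0^\infty\sum_{y\in\Gamma}\sum_{e\to y}\big(H_t(y)\nu_t(e)-\nu_t(y)H_t(e)\big)U_t(e)\,dt .
\end{equation}
The proof also applies when an arbitrary vacant site $z_0\notin\Gamma$ is added to $s$.

The edge $e$ is added at rate $H_t(e)$, and $H(y)U(e_y)=Q_y(F)$ at time $T(y)-$. So the term of index $y$ in \eqref{eq:exact} is the mean of $\big(\nu(e_y)/H(e_y)-\nu(y)/H(y)\big)Q_y(F)$. We apply this to the indicator that the stopped branch is a given path, with $\Gamma$ the set of sites preceding $X_h$ on this path. Summing over the paths gives (i). The sum converges absolutely by (ii), \eqref{eq:trivial} and the tail bound in Proposition~\ref{pr:kappa} below. \hfill$\square$

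\subsection{Proof of Proposition~\ref{pr:one}, (ii)}

The idea is to delay $q$ and the other wake particles. Take $T(y)$ as the origin of time. Suppose that $k(y)=k$ in $\Pi^q$, where $q$ counts as a wake particle, and put $D=k^{-2}$. Let $0=t_1<\dots<t_j$, with $j\leq k$, be the emission times of the wake particles in $[0,D]$. For $0<a<D/(2k)$, replace each $t_i$ by $a+(1-a/D)t_i$.

The other particles never visit the wake. The wake particles are only delayed, and they keep their order. Hence all the stopped trajectories are unchanged, and so are the set of wake particles and the value of $\Phi$. The value of $k(y)$ is unchanged too, because $i^{-2}\geq D$ for $i\leq k$.

The transformation is injective, since $a$ is the emission time of the first wake particle in the new configuration. Its Jacobian is $(1-a/D)^{j-1}\geq1/2$, and the Poisson density on $[0,D]$ is constant. Integrating over $a$, we get
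\[
\frac D{2k}\,Q_y(\Phi\one_{k(y)=k})\leq2\,\E[\Phi\one_{k(y)=k}\mid\GG_{T(y)}].
\]
It remains to multiply by $2k^3$ and to sum over $k$. \hfill$\square$

\subsection{Far particles have little effect}

Fix $x$ with $x_1\geq1$. For an edge $e_0$ leaving $A_t$, put $\rho_t(e_0)=|z_0^\perp-x^\perp|+|2x_1-t|$. Let $\kappa(x)$ be the least integer $\kappa\geq\#\seg(x)$ such that, for all $y\in\seg(x)$ and $t<T(y)$:
\begin{enumerate}[(K1)]
\item $W_y\leq\kappa$ and $|T(y)-2x_1|\leq\kappa$;
\item $\sum_{e_0:\,\rho_t(e_0)\leq\rho}H_t(e_0)\leq\kappa\rho^{d-1+2\varepsilon}$ for all $\rho\geq1$;
\item $\theta_t(e_0,y)\leq\kappa\,\rho_t(e_0)^{-d+\varepsilon}$ whenever $\rho_t(e_0)\geq\kappa$.
\end{enumerate}
Note that $\kappa(x)$ is measurable with respect to $\GG_{T(x)+1}$.

\begin{proposition}\label{pr:kappa}
Let $C\leq r_0\leq N$. If $\RR(x,r)$ holds for all powers of two $r\in[r_0,10N]$, then $\kappa(x)\leq r_0^C$. Moreover, $\PP(\kappa(x)>r)\leq Ce^{-r^c}$ for all $r$.
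\end{proposition}

\begin{prooft}{Proposition~\ref{pr:kappa}}
By (R1) and (R3), $\seg(x)$ has at most $Cr_0^{3\varepsilon}$ sites, and (K1) follows from (R1) and (R4). Let $\rho\geq r_0$ and $\rho_t(e_0)\leq\rho$. The site $z_0$ is vacant at time $t$, and it is a source or has an occupied neighbor. By (R1) at the scales larger than $\rho$, its level is within $C\rho^\varepsilon$ of $\pm t/2$. By (R2), $H_t(z_0)\leq C\rho^\varepsilon$. This gives (K2).

We turn to (K3). Suppose that $\rho_t(e_0)\geq r_0^4$. By the previous paragraph, $r=|z_0-y|\geq c\rho_t(e_0)$. Let $A=A_{T(y)-}$ and $v=G_A$, and let $u$ be the Green function of $A$ with pole $z_0$. For $e=(x',y)$ we have $\nu(e)/H(e)=u(x')/v(x')$. So it suffices to find $\alpha$ such that
\begin{equation}\label{eq:harnack}
|u-\alpha v|\leq Cr_0^2\,r^{-d+\varepsilon}\,v\quad\text{at the neighbors of }y .
\end{equation}
For $\rho\geq r_0$, let $K=\lceil C\rho^\varepsilon\rceil$. Inside $B(y,\rho)$, the set $A$ contains the sites of level at most $y_1-K$ and no site of level above $y_1+K$, and $v(z)=d(y_1-|z_1|)^+ +O(K)$.

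\emph{Step 1: the size of $u$.} Let $a=\max(\min(r,y_1),\sqrt r)/10$. From any point of $B(y,2a)$, a walk leaves $A$ within $a^2$ steps with probability at least $c$. By (R1) and (W2), a walk from $z_0$ reaches this ball inside $A$ with probability at most $Ce^{-cr/a}$. So $\sum_{B(y,2a)}u\leq Ca^2e^{-cr/a}$. Since $u$ is subharmonic in this ball, (W4) yields
\[
\max_{B(y,a)}u\leq Ca^{2-d}e^{-cr/a}.
\]
If $y_1<\sqrt r$, this proves \eqref{eq:harnack} with $\alpha=0$, by the lower bound in (R2). Otherwise $B(y,a)$ contains no source, and the right-hand side is at most $Ca^{2-\varepsilon}r^{-d+\varepsilon}$.

\emph{Step 2: a Campanato iteration.} Let $E(\rho)=\min_\alpha\max_{B(y,\rho)}|u-\alpha v|$ for $r_0\leq\rho\leq a$, and let $w=u-\alpha v$ attain the minimum. By (W1), $|w|\leq CE(\rho)K/\rho$ at the sites of $B(y,\rho/2)$ of level at least $y_1-K$. In the part of $B(y,\rho/2)$ below this level, $w$ is therefore within $CE(\rho)K/\rho$ of a harmonic function vanishing on the top face. By odd reflection and (W4), the latter function equals
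\[
b\,(y_1-K-z_1)+O\big(E(\rho)(|z-y|+K)^2/\rho^2\big),\qquad\text{with }|b|\leq CE(\rho)/\rho .
\]
Subtracting $(b/d)v$ from $w$, we get $E(\eta\rho)\leq C(\eta^2+K/\rho)E(\rho)$ for small $\eta$. We fix $\eta$ small and then take $r_0$ large, so that $E(\eta\rho)\leq\eta^{2-\varepsilon}E(\rho)$. By iteration,
\begin{equation}\label{eq:camp}
E(r_0)\leq Cr_0^2\,r^{-d+\varepsilon}.
\end{equation}

\emph{Step 3: a relative bound.} Take $\rho=r_0$ and start a walk from an occupied neighbor $x'$ of $y$. Stop it when it leaves $A$, reaches level $y_1-CK$, or reaches the boundary of $B(y,r_0)$. The second case has probability at most $v(x')$, because $v\geq1$ on that level. By (W2) and (R2), the third case has probability at most $Ce^{-cr_0/K}\leq v(x')$. Hence $|w(x')|\leq2E(r_0)v(x')$, which is \eqref{eq:harnack}.

The tail bound for $r\leq N^C$ now follows from Lemma~\ref{le:reg}. For larger $r$, note that (K2) and (K3) are automatic once $\kappa>N^d+T(x)$. The quantities $T(x)$, $\#\seg(x)$ and $W_y$ are controlled by Lemma~\ref{le:flat} and by Poisson tail bounds, since the total emission rate is $N^{d-1}$.
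\end{prooft}

We now group the sites of a branch by segments. Put
\[
\Theta_{j,t}(e_0)=\sum_{y\in\seg(X_j),\ T(y)>t}\theta_t(e_0,y)W_y .
\]
Here and below, terms with $j>o_1$ are omitted. Proposition~\ref{pr:one} gives
\begin{equation}\label{eq:master}
|\varphi_t(e_0)|\leq\E\Big[|F|\sum_{j>h}\Theta_{j,t}(e_0)\ \Big|\ \GG_t\Big].
\end{equation}
With $\kappa=\kappa(X_j)$ and $L=|2j-t|$, it follows from \eqref{eq:trivial} and (K1)--(K3) that
\begin{align}
\sum_{e_0}H_t(e_0)\Theta_{j,t}(e_0)&\leq\min\big(2\kappa^2,\ C\kappa^4(1+L)^{-1+3\varepsilon}\big),\label{eq:l1}\\
\sum_{e_0}H_t(e_0)\Theta_{j,t}(e_0)^2&\leq C\kappa^7L^{-d-1+4\varepsilon}\qquad\text{if }L\geq\kappa.\label{eq:l2}
\end{align}

\section{Branches hardly depend on the distant past}\label{sec:past}

\subsection{A decoupling inequality}

Let $R$ be a large integer, $h\geq R$ and $m=2(h-R)$. Thus, at time $m$, the boundary of the aggregate is about $R$ levels below $X_h$. Put
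\[
\Xi_j=\kappa(X_j)^{2+1/\varepsilon}\,\one\{\kappa(X_j)>(j-h+R)^\varepsilon\},\qquad\Xi=\sum_{j>h}\Xi_j .
\]

\begin{proposition}\label{pr:dec}
Let $F\geq0$ be a bounded function of the branch stopped at $X_h$, and let $M_t=\E[F\mid\GG_t]$. There is a martingale $\mathcal E$ such that
\[
\E\sup_{t\leq m}(\mathcal E_t-1)^2\leq CR^{-1/2}\qquad\text{and}\qquad\E\sup_{t\leq m}|M_t-M_0\mathcal E_t|\leq C\,\E[F\,\Xi].
\]
\end{proposition}

We write $\|f\|_t^2=\sum_{e}H_t(e)f(e)^2$. If $I(f)$ is the compensated sum of the jumps $f_t(e)$, then
\begin{equation}\label{eq:lenglart}
\E\sup_{t\leq m}|I_t(f)|\leq\min\Big(3\,\E\Big(\int_0^m\|f_t\|_t^2\,dt\Big)^{1/2},\ 2\,\E\int_0^m\sum_eH_t(e)|f_t(e)|\,dt\Big).
\end{equation}
The first bound is Lenglart's inequality \cite{L}, and the second one is immediate. We state the main step separately because it is used again in Section~\ref{sec:mix}.

\begin{lemma}\label{le:split}
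Suppose that $|\varphi_t(e_0)|\leq\E[\sum_{j>h}w_j\Theta_{j,t}(e_0)\mid\GG_t]$ for $t\leq m$, with random variables $w_j\geq0$. Then $\varphi=\varphi'+\varphi''$, where
\[
\|\varphi'_t\|_t\leq C\sum_{j>h}(2j-t)^{-7/4}\,\E[w_j\mid\GG_t],\qquad
\E\int_0^m\sum_eH_t(e)|\varphi_t''(e)|\,dt\leq2\sum_{j>h}\E[w_j\Xi_j].
\]
\end{lemma}

\begin{prooft}{Lemma~\ref{le:split}}
Split the upper bound according to whether $\kappa(X_j)\leq(2j-t)^\varepsilon$ or not, and split $\varphi$ in the same proportions. The bound on the first part follows from \eqref{eq:l2}, Minkowski's inequality and $d\geq3$. The second case occurs only if $\Xi_j>0$, and only for a set of times of length at most $\kappa(X_j)^{1/\varepsilon}$. We then apply \eqref{eq:l1}.
\end{prooft}

\begin{prooft}{Proposition~\ref{pr:dec}}
By \eqref{eq:master}, Lemma~\ref{le:split} applies with $w_j=F$. So $\varphi'_t=M_{t-}f_t$, where $\|f_t\|_t\leq a_t=C(2h-t)^{-3/4}$ and $\int_0^ma_t^2\,dt\leq CR^{-1/2}$. Let $\mathcal E$ solve $\mathcal E=1+I(\mathcal E_-f)$. The first inequality follows from the inequalities of Gronwall and Doob. The difference $D=M-M_0\mathcal E$ satisfies $D=I(D_-f)+I(\varphi'')$. By \eqref{eq:lenglart},
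\[
\E\sup|D|\leq CR^{-1/4}\,\E\sup|D|+4\,\E[F\,\Xi].
\]
The left-hand side is finite, so the result follows for large $R$.
\end{prooft}

\subsection{Branches do not favor irregular boxes}

To use Proposition~\ref{pr:dec}, we need tail bounds at the random sites $X_j$.

\begin{proposition}\label{pr:palm}
Let $F$ be a function of the branch stopped at $X_{h_0}$, with $\E F=1$ and $0\leq F\leq L$, where $3\leq L\leq N$. Then
\[
\E[F;\RR(X_j,r)^c]\leq Ce^{-r^c}\qquad\text{and}\qquad\E[F;\kappa(X_j)>r]\leq Ce^{-r^c},
\]
provided that $r\geq(\log L)^C$ or $j\leq h_0-(\log L)^C$. In particular, if $F=1$, these bounds hold for all $j$ and $r$.
\end{proposition}

\begin{prooft}{Proposition~\ref{pr:palm}}
Suppose first that $F=1$. We may assume that $o$ is deterministic and $r$ is large. Let $b(r)$ be the supremum of $\PP(\RR(X_j,r)^c)$ over $o$ and $j$. If $r$ exceeds a fixed positive power of $N$, both assertions follow from a union bound over the sites of level $j$. By Proposition~\ref{pr:kappa}, it remains to bound $b(r)$ for smaller $r$. We do so by downward induction.

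Let $R=\lceil r^B\rceil$, where $B$ is a large constant, and $h=j+2R$. Let $r_1\in[R^2,2R^2)$ be a power of two. On $\RR(X_h,r_1)$, conditions (R1) and (R3) imply that $|X_j-X_h|\leq r_1$. For a site $x$ of level $h$, let $E_x$ be the event that $\RR(x',r)$ fails for some $x'\in B(x,r_1)$ of level $j$. It belongs to $\GG_{2(h-R)}$, and $\PP(E_x)\leq Ce^{-r^c}$ by Lemma~\ref{le:reg}. We apply Proposition~\ref{pr:dec} to $F\one_{X_h=x}$, use the Cauchy--Schwarz inequality and sum over $x$. This gives
\begin{equation}\label{eq:rec}
\E[F;\RR(X_j,r)^c]\leq Ce^{-r^c}+\E[F;\RR(X_h,r_1)^c]+C\,\E[F\,\Xi].
\end{equation}
(If $h>o_1$, we use $o$ instead of $X_h$, and Lemma~\ref{le:reg} gives the result directly.)

If $\Xi_i>0$, Proposition~\ref{pr:kappa} shows that $\RR(X_i,r')$ fails for a power of two $r'$ with $r'^C\geq\max(\kappa(X_i),\,i-h+R)$. The only exception is the case $\kappa(X_i)>N$, which the union bound has already covered. For $B$ large, this forces $r'\geq r^2$. Hence
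\[
b(r)\leq Ce^{-r^c}+C\sum_{r'\geq r^2}r'^C\,b(r'),
\]
where $r'$ runs over the powers of two. For large $r$ we have $C\sum_{r'\geq r^2}r'^Ce^{-r'^c}\leq\frac12e^{-r^c}$, and the induction closes.

For general $F$, the inequality $F\leq L$ gives the result when $r\geq s=(\log L)^{C_1}$, with $C_1$ large. For $r<s$ we repeat the induction, using \eqref{eq:rec}. The terms with $r'<s$ on its right-hand side involve only levels below $j+s^{C_2}$. Each use of \eqref{eq:rec} at least doubles the scale, so the argument applies whenever $j\leq h_0-s^{C_2+1}$.
\end{prooft}

\section{Mixing property for the branches}\label{sec:mix}

From now on, $\psi(\ell)$ denotes a function of the form $C\exp(-(\log\ell)^c)$, whose constants may change from line to line.

\begin{theorem}\label{th:mix}
Let $\Lambda$ divide $N$, let $1\leq\ell\leq h_0\leq o_1$, and let $N$ be large in terms of $\ell$. Let $F$ be a bounded function of the branch stopped at $X_{h_0}$. Assume that $F$ and the law of $o$ are invariant under the translations in $\{0\}\times\Lambda\Z^{d-1}$. If $F'$ is a function of the branch from $X_{h_0-\ell}$ on, with $|F'|\leq1$, then
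\[
|\Cov(F,F')|\leq\psi(\ell)\,\E|F|+Ce^{-\ell^c}\|F\|_\infty .
\]
The constants may depend on $\Lambda$.
\end{theorem}

The proof follows the positive and negative parts of $F$ down the branch. We show that they reach the same places, so that Lemma~\ref{le:energy} makes a fraction of them cancel at each step.

\begin{prooft}{Theorem~\ref{th:mix}}
We may assume that $\ell$ is large, $\E F=0$, $\E|F|=1$ and $\|F\|_\infty\leq e^{\ell^c}$. For $c$ small, Proposition~\ref{pr:palm} then applies to $|F|$ at all levels $j\leq h_0-\ell/8$, and at all scales $r\geq(\ell/8)^\varepsilon$.

Let $Y_\tau$ be the first site of the branch which belongs to $A_\tau$, with a cemetery value if there is none. Put
\[
\delta(\tau)=\E\big|\E[F\mid\GG_\tau,Y_\tau]\big|=\sum_x\E\big|\E[F;Y_\tau=x\mid\GG_\tau]\big|\leq1 .
\]
Let $R=\lfloor(\log\ell)^{c_0}\rfloor$, $R'=2^R$ and $\lambda=\exp(R^{c_1})$, with $c_0$ and $c_1$ small. Let $p=e^{-(4R)^C}$ be the constant of Lemma~\ref{le:energy} for $r=4R$. For $h\in[h_0-\ell/2,h_0-\ell/4]$, put $\tau=2(h+R')$ and $m=2(h-R)$. We prove that
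\begin{equation}\label{eq:contract}
\delta(m)\leq(1-p/2)\,\delta(\tau)+Cp/\lambda .
\end{equation}

\emph{Step 1: preparation.} Let $h'=h+R'/2$ and
\[
\BB=\{T(X_{h'})>\tau-1\}\cup\{T(X_{h_0})\leq\tau\}.
\]
Let $Y=Y_\tau$ on $\BB^c$, give $Y$ the cemetery value on $\BB$, and put $\widehat F=\one_{\BB^c}\,\E[F\mid\GG_\tau,Y]$. By Proposition~\ref{pr:palm},
\begin{equation}\label{eq:errors}
\E[|F|;\BB]\leq Ce^{-R'^c}\leq p/\lambda,\qquad\E[|F|\,\Xi]+\E[|F|;\RR(X_h,4R)^c]\leq C/\lambda .
\end{equation}
We have $\E|\widehat F|\leq\delta(\tau)+p/\lambda$, and $Y_m$ is determined by $(\GG_\tau,Y)$ on $\BB^c$. So \eqref{eq:contract} follows from
\begin{equation}\label{eq:aim}
\sum_x\E\big|\E[\widehat F;Y_m=x\mid\GG_m]\big|\leq(1-p/2)\,\E|\widehat F|+Cp/\lambda .
\end{equation}

\emph{Step 2: the two signs reach the same places.} Partition level $h$ into cubes $J$ of side $\Lambda$, and write $\one_J=\one\{X_h\in J\}$. By invariance, $\E[F\one_J]=0$. We claim that
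\begin{equation}\label{eq:balance}
\sum_J\E\big|\E[F\one_J\mid\GG_m]\big|\leq\tfrac12\E|\widehat F|+C/\lambda .
\end{equation}
Let $w=|\widehat F|+|F|\one_\BB$. We first check that the jumps of $\E[F\one_J\mid\GG_t]$ satisfy the assumption of Lemma~\ref{le:split}, with $w_j=w\one_J$ for $j\leq h'$ and $w_j=|F|\one_J$ for $j>h'$.

Let $I_y$ be the indicator that $y\in\seg(X_j)$ for some $h<j\leq h'$. In Proposition~\ref{pr:one}, only the term $Q_y(F\one_JI_y)$ needs a new treatment. If $T(y)>\tau-1$, then $I_y=1$ implies $\BB$, on which $w=|F|$. If $T(y)\leq\tau-1$, the Markov property allows us to replace $F\one_JI_y$ inside $Q_y$ by $\Phi=\E[F\one_JI_y\mid\GG_\tau]$, which is a function of $s_\tau$. On $\BB^c$, the variable $\one_JI_y$ is determined by $(\GG_\tau,Y)$, so $|\Phi|\leq\E[w\one_JI_y\mid\GG_\tau]$. Since $\theta_t(e_0,y)W_y$ is $\GG_\tau$-measurable, Proposition~\ref{pr:one} (ii) gives the required bound.

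On $\BB^c$, the variables $\Xi_j$ with $j\leq h'$ are also determined by $(\GG_\tau,Y)$. Hence $\E[w_j\Xi_j]\leq\E[|F|\one_J\Xi_j]$ for all $j$. Put $M_t=\E[|F|\one_J\mid\GG_t]$ and $M^w_t=\E[w\one_J\mid\GG_t]$, so that $M_t^w\leq M_t$ for $t\leq m$. Lemma~\ref{le:split} and \eqref{eq:lenglart} give
\[
\E\big|\E[F\one_J\mid\GG_m]\big|\leq CR^{-1/4}\,\E\sup_{t\leq m}M_t^w+CR'^{-1/4}\,\E\sup_{t\leq m}M_t+4\,\E[|F|\one_J\Xi].
\]
Integrating Doob's inequality $\PP(\sup M^w>u)\leq M_0^w/u$ over $[M_0/\lambda,\lambda M_0]$, we get
\[
\E\sup M^w\leq M_0/\lambda+2M^w_0\log\lambda+\E(\sup M-\lambda M_0)^+ .
\]
By Proposition~\ref{pr:dec}, the last term is at most $CM_0/\lambda+C\,\E[|F|\one_J\Xi]$, and $\E\sup M\leq CM_0+C\,\E[|F|\one_J\Xi]$. We sum over $J$ and use \eqref{eq:errors}. Since $R^{-1/4}\log\lambda$ is small and $R'^{-1/4}\leq1/\lambda$, this proves \eqref{eq:balance}.

\emph{Step 3: cancellation.} Put $a_J^\pm=\E[\widehat F^\pm\one_J;\RR(X_h,4R)\mid\GG_m]$. Given $b\in J$, consider a shortest path from $b$ to a fixed corner of $J$, continued down the column of this corner until it meets $A_m$. Its last site $x_J$ does not depend on $b$. We apply Lemma~\ref{le:energy} to the other sites of the path, taken in reverse order, so that the branch from $b$ follows this path on $\mathcal N$. If $\RR(b,4R)$ has positive probability given $\GG_m$, these sites do lie in $B(b,4R-1)\setminus A_m$.

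The function to which we apply the lemma is
\[
\Phi^\pm=\E[\widehat F^\pm;X_h=b\mid\GG_\tau]=\sum_x\big(\E[F;Y=x\mid\GG_\tau]\big)^\pm\,\one\{\text{the branch from $x$ first reaches level $h$ at }b\}.
\]
It depends only on $A_{\tau-1}$, on $A_\tau$ and on the parents of sites of level greater than $h$, so the lemma applies. On $\mathcal N\cap\{X_h=b\}$ we have $Y_m=x_J$. Summing over $b\in J$, we obtain
\[
\E[\widehat F^\pm;Y_m=x_J\mid\GG_m]\geq p\,a_J^\pm .
\]
The sites $x_J$ are distinct. So the left-hand side of \eqref{eq:aim} is at most
\[
\E|\widehat F|-2p\sum_J\E\min(a_J^+,a_J^-)=\E|\widehat F|-p\sum_J\E\big[a_J^++a_J^--|a_J^+-a_J^-|\big].
\]
By \eqref{eq:errors}, $\sum_J\E[a_J^++a_J^-]\geq\E|\widehat F|-C/\lambda$. By \eqref{eq:errors} and \eqref{eq:balance}, $\sum_J\E|a_J^+-a_J^-|\leq\frac12\E|\widehat F|+C/\lambda$. This proves \eqref{eq:aim}, and hence \eqref{eq:contract}.

\emph{Step 4: iteration.} For $c_0$ small we have $p\geq\ell^{-1/4}$ and $R'\leq\ell^{1/4}$. We can thus iterate \eqref{eq:contract} at least $c\ell^{3/4}$ times, lowering $h$ by $R+R'$ each time. We get $\delta(m)\leq C/\lambda\leq\psi(\ell)$ for some $m\geq2h_0-3\ell/2$. On the event $\{X_{h_0-\ell}\in A_m\}$, the variable $F'$ coincides with a function of $(\GG_m,Y_m)$. The complementary event contributes at most $Ce^{-\ell^c}$, by Proposition~\ref{pr:palm}.
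\end{prooft}

We record the consequences for $\FF_\infty$. For $b\leq a$, the \emph{block} $(a,b)$ is the part of the branch between $X_a$ and $X_b$. It has $a-b$ levels, and its displacement is $S(a,b)=X_b^\perp-X_a^\perp$. Let $\bar S(a,b)$ be the first coordinate of $S(a,b)$.

\begin{corollary}\label{co:mix}
The following properties hold in $\FF_\infty$, uniformly in $o$ and in $a\leq o_1$.
\begin{enumerate}[(i)]
\item The probability that $\seg(X_a)$ has more than $r$ sites is at most $Ce^{-r^c}$. The same holds for the part of the branch after $X_0$.
\item If $E$ and $E'$ are events determined by the steps of the branch before $X_a$ and after $X_{a-\ell}$ respectively, then $|\Cov(\one_E,\one_{E'})|\leq\psi(\ell)\PP(E)+Ce^{-\ell^c}$.
\item For two starting sites of level at least $a$, the laws of the steps after $X_{a-\ell}$ differ by at most $\psi(\ell)$ in total variation.
\item For each integer $\Lambda\geq2$, we have $\E\exp(2\pi i\bar S(a,a-\ell)/\Lambda)\to0$ as $\ell\to\infty$.
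\end{enumerate}
\end{corollary}

\begin{prooft}{Corollary~\ref{co:mix}}
By Lemma~\ref{le:transfer}, it suffices to argue on the cylinder. Item (i) follows from Proposition~\ref{pr:palm}, using (R1) and (R3) at $X_0$. For the other items we translate $o$ uniformly within its level and apply Theorem~\ref{th:mix}. This gives (ii). For (iii), choose one of the two starting levels with probability $1/2$, and let $F=\pm1$ record the choice. For (iv), take $F$ and $F'$ to be the exponentials of the first transversal coordinates of $-2\pi iX_a/\Lambda$ and $2\pi iX_{a-\ell}/\Lambda$, and note that $\E F=0$.
\end{prooft}

\section{The forest far from the sources}\label{sec:loc}

\begin{proposition}\label{pr:loc}
For $1\leq r<h\leq h'$, the laws of the parents in $B((h,0),r)$ and in $B((h',0),r)$, translated to the origin, differ by at most $Cr^dh^{-c}$ in total variation.
\end{proposition}

Consequently $\FF_\infty$, seen from $(n,0)$, converges locally in law to a translation invariant forest $\FF^*$ on $\Z^d$. By Corollary~\ref{co:mix} (i), every branch of $\FF^*$ visits all the levels below its starting site.

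\begin{prooft}{Proposition~\ref{pr:loc}}
We work on the cylinder. Let $L=\lfloor h^{1/10}\rfloor$, $k=h-L$ and $m=2k$. We may assume that $r\leq L/2$.

\emph{Step 1: replacing $A_m$ by the slab $S_k$.} By Lemma~\ref{le:flat}, the sets $A_{m-u}\setminus(A_m\cap S_k)$ and $(A_m\cup S_k)\setminus A_{m+u}$ have on average at most $Ce^{-cu}$ sites per column. These numbers do not increase when the sets are grown with a common new family of particles. So the bounds of Lemma~\ref{le:flat} hold, for $t\geq m$, for the processes started at time $m$ from $A_m\cap S_k$ and from $A_m\cup S_k$. As in Lemma~\ref{le:reg}, these two processes satisfy the first parts of (R1) and (R2) after time $m$, around a given site $y$ and at all scales above some $r_0$ with $\PP(r_0>u)\leq Ce^{-u^c}$. By monotonicity, the same $r_0$ works for every initial set lying between these two.

Pass from $A_m$ to $S_k$ by changing one site $z_0$ at a time. Apply \eqref{eq:exact} to the indicator of an event about the parents in $\Gamma=B((h,0),r)$. Since $|U_t|\leq1$, the term of index $y$ is at most $C$ times the mean of $\min_\alpha\max_{B(y,1)}|u-\alpha v|\wedge1$, in the notation of \eqref{eq:harnack}. Steps 1 and 2 of the proof of Proposition~\ref{pr:kappa} use only the first parts of (R1) and (R2). They bound this quantity by $Cr_0^C(1+|z_0-y|)^{-d+\varepsilon}$. Moreover, $z_0$ has to be changed with a probability which decays exponentially in its distance to the faces of $S_k$. By the Cauchy--Schwarz inequality, the total error is at most $Cr^dL^{-1+\varepsilon}$. The same bound holds for $h'$, with $k'=h'-L$.

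\emph{Step 2: comparing two slabs.} Run the processes from $S_k$ and $S_{k'}$ for a time $4L$. By then the box is filled, except with probability $Cr^de^{-cL}$. Identify the upper faces of the two slabs. In both processes, particles reach each site of each face for the first time at rate $1/2$. Call a particle \emph{lost} if it then goes back to depth $k$ in the slab. On the upper side, use the same trajectories in both processes until they are lost.

By optional stopping, the probability of being lost is at most $1/k$ times the mean distance from the face at which the particle settles. By \eqref{eq:bi}, there are on average at most $CL^2/k$ lost particles per column. Only these particles increase the number of \emph{discrepancies}, that is, of sites on the upper side which are occupied in exactly one process.

Any other particle on the upper side adds the same edge in both processes, unless it meets a discrepancy $z$. This happens at rate at most $H_t(z)$, computed in the process where $z$ is vacant. By Step 1, this rate has a bounded second moment. By the Cauchy--Schwarz inequality and \eqref{eq:bi}, the mean number of such particles per column is at most $CL(L^3/k)^{1/2}+Ce^{-cL}$. So a given site receives different parents with probability at most $Ch^{-c}$.
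\end{prooft}

\section{Invariance principle}\label{sec:clt}

\begin{theorem}\label{th:clt}
Let $d\geq3$. There is a constant $\sigma\in(0,\infty)$ such that, for the branch of $\FF_\infty$ from $(n,0)$,
\[
\Big(\frac{X^\perp_{n-\lfloor ns\rfloor}}{\sigma\sqrt n}\Big)_{0\leq s\leq1}\ \xrightarrow[n\to\infty]{\text{law}}\ (B_s)_{0\leq s\leq1},
\]
where $B$ is a standard Brownian motion in $\R^{d-1}$. Moreover, the maximum $\Delta_n$ of $|z^\perp|$ over the sites $z$ of the branch satisfies $\Delta_n/\sqrt n\to\sigma\max_{s\leq1}|B_s|$ in law.
\end{theorem}

By symmetry, $S(a,b)$ is centered and its covariance matrix is $V(a,b)\,\mathrm{Id}$, where $V(a,b)=\E\bar S(a,b)^2$. All the estimates of this section are uniform in $o$ and in the positions of the blocks.

\subsection{Moments}

Let $U$ and $U'$ be powers of $|S|$ or $\bar S$ for two blocks of at most $\ell$ levels, separated by at least $\ell^{1/10}$ levels. If $p,q>1$ and $1/p+1/q=1$, then
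\begin{equation}\label{eq:cov}
|\Cov(U,U')|\leq\psi(\ell)\|U\|_p\|U'\|_q+C .
\end{equation}
Indeed, Corollary~\ref{co:mix} (ii) and the trivial bound $\PP(E')$ give $|\Cov(\one_E,\one_{E'})|\leq\psi(\ell)\PP(E)^{1/p}\PP(E')^{1/q}+Ce^{-\ell^c}$. We apply this to the level sets of $U$ and $U'$, use Markov's inequality, and integrate over the thresholds with modulus in $[\ell^{-C},\ell^C]$. This costs a factor $C\log^2\ell$, which $\psi$ absorbs. By Corollary~\ref{co:mix} (i), the other thresholds contribute $O(1)$.

Let $m_p(\ell)$ be the supremum of $\|\bar S\|_p$ over the blocks of at most $\ell$ levels. Cutting a block into two blocks and a gap, we get
\[
m_2(2\ell)\leq(2+\psi(\ell))^{1/2}m_2(\ell)+C\ell^{1/10}.
\]
Since $\sum_k\psi(2^k)<\infty$, this gives $m_2(\ell)\leq C\sqrt\ell$. For an integer $p\geq3$, we use
\[
|x+y|^p\leq|x|^p+|y|^p+C_p(|x|^{p-1}|y|+|x||y|^{p-1}).
\]
Together with \eqref{eq:cov} and induction on $p$, it gives $m_p(2\ell)\leq(2+\psi(\ell))^{1/p}m_p(\ell)+C_p\sqrt\ell$. So $m_p(\ell)\leq C_p\sqrt\ell$ and, by the usual dyadic chaining,
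\begin{equation}\label{eq:mom}
\E\max_{k\leq\ell}|S(a,a-k)|^p\leq C_p\,\ell^{p/2}.
\end{equation}

\subsection{Convergence of the variance}

By \eqref{eq:cov} and \eqref{eq:mom}, if $b\leq a'\leq a$ and $\ell=a-b$, then
\begin{equation}\label{eq:add}
|V(a,b)-V(a,a')-V(a',b)|\leq\psi(\ell)\,\ell .
\end{equation}
Let $V^*(k)$ be the variance for the first $k$ levels of a branch of $\FF^*$. Consider a block of $k$ levels lying above level $k^{C_1}$, with $C_1$ large. By Corollary~\ref{co:mix} (iii), with a gap of $k^{1/10}$ levels, we can compare it with the first block of a branch started at the same level. By Proposition~\ref{pr:loc} with $r=k^2$, we can compare the latter with a block of $\FF^*$. Using the fourth moments, we find that its variance is $V^*(k)+O(\psi(k)k)$.

Now take any block of $\ell$ levels, with $k^{2C_1}\leq\ell\leq k^{4C_1}$. Discard the levels below $k^{C_1}$, cut the rest into blocks of $k$ levels and a remainder, and merge these blocks pairwise by \eqref{eq:add}. We get $|V/\ell-V^*(k)/k|\leq\psi(k)$. In particular, $|V^*(k)/k-V^*(k')/k'|\leq\psi(k)$ for $k\leq k'\leq k^2$. Hence $V^*(k)/k$ converges to some $\sigma^2\geq0$, and
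\begin{equation}\label{eq:var}
|V(a,a-\ell)-\sigma^2\ell|\leq\psi(\ell)\,\ell .
\end{equation}

\subsection{The variance is positive}

Let $\chi(\ell,\xi)$ be the supremum of $|\E e^{i\xi\bar S}|$, and $V_-(\ell)$ the infimum of $V$, over the blocks of $\ell$ levels. Fix a large integer $g$, and then $\xi_0=2\pi/\Lambda$ such that $g\xi_0$ is small. By Corollary~\ref{co:mix} (iv), $\chi(\ell_0,\xi_0)\leq1/2$ for some $\ell_0\geq g$.

Suppose that $\chi(\ell,\xi)\leq1/2$, with $0<\xi\leq\xi_0$ and $\ell\geq g$. Every characteristic function $f$ satisfies $1-|f(\xi)|^2\leq4(1-|f(\xi/2)|^2)$. So $\chi(\ell,\xi/2)^2\leq13/16$. Take $20$ such blocks separated by gaps of $g$ levels. Corollary~\ref{co:mix} gives
\[
\chi(20(\ell+g),\xi/2)\leq(13/16)^{10}+\psi(g)+Cg\xi_0\leq1/2 .
\]
Thus $\chi(\ell_k,2^{-k}\xi_0)\leq1/2$ for some $\ell_k\leq40^k\ell_0$ tending to infinity. It follows that $V_-(\ell_k)\geq c\,4^k\geq c\,\ell_k^{1/3}$.

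By \eqref{eq:cov}, with $\ell'=2\ell+\lceil\ell^{1/10}\rceil$, we have
\[
V_-(\ell')^{1/2}\geq(2-\psi(\ell))^{1/2}V_-(\ell)^{1/2}-C\ell^{1/10}.
\]
We iterate this inequality from $\ell_k$, with $k$ large. Since $1/6>1/10$, the relative errors have a small sum. So $V_-(\ell)/\ell$ stays bounded below along the iteration, and $\sigma>0$.

\subsection{Proof of Theorem~\ref{th:clt}}

Cut a block of $\ell$ levels into $M$ equal blocks, separated by gaps of about $\ell^{1/10}$ levels. By Corollary~\ref{co:mix} (ii), the characteristic function of their sum factorizes up to an error $M\psi(\ell)$. We take $M\approx\psi(\ell)^{-1/2}$ and expand each factor by means of \eqref{eq:mom} and \eqref{eq:var}. This yields
\begin{equation}\label{eq:cf}
\big|\E e^{i\xi\cdot S(a,a-\ell)/\sqrt\ell}-e^{-\sigma^2|\xi|_2^2/2}\big|\leq\psi(\ell)(1+|\xi|^4),\qquad\xi\in\R^{d-1}.
\end{equation}
The same factorization shows that the rescaled displacements of successive blocks are asymptotically independent. Tightness follows from \eqref{eq:mom} with $p=4$. By Corollary~\ref{co:mix} (i), with probability tending to $1$ every site of the branch is within distance $(\log n)^C$ of some $X_j$. This gives the statement about $\Delta_n$. \hfill$\square$

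\section{Coalescence of the branches}\label{sec:coal}

For $v\in\Z^{d-1}$, let $p_n(v)$ be the probability that $(n,0)$ and $(n,v)$ belong to the same tree of $\FF_\infty$.

\begin{theorem}\label{th:coal}
\begin{enumerate}[(i)]
\item If $d=3$, then $p_n(v)\to1$ for every $v$, and $\FF^*$ is a.s.\ a single tree.
\item If $d\geq4$, then $\sup_np_n(v)<1$ for every $v\neq0$, and $\sup_np_n(v)\to0$ as $|v|\to\infty$. The forest $\FF^*$ has a.s.\ infinitely many trees.
\end{enumerate}
\end{theorem}

In both proofs we work on a cylinder with $N$ large in terms of all the other parameters. By Lemma~\ref{le:transfer}, the probability estimates of the previous sections remain valid there.

\subsection{Proof of Theorem~\ref{th:coal}, (i)}

It suffices to show that the branches of $\FF^*$ from two sites of level $0$ a.s.\ meet. Suppose that, for some separation $v_0$, they are disjoint with probability $2\beta>0$. Then, for every $v$, one of the separations $v$ and $v-v_0$ gives disjoint branches with probability at least $\beta$.

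Let $D$ be large, let $n$ be large in terms of $D$, and stop all the branches at level $n-D$. Let $\PP^\omega$ be the conditional law given all the arrival times. Under $\PP^\omega$ the parents are independent, and $y$ is attached through $e$ with probability $\pi(e)=H_{T(y)-}(e)/H_{T(y)-}(y)$. So a branch is a Markov chain along which the arrival time decreases.

Let $g(y)$ be the probability that the chain from $o=(n,0)$ visits $y$. Let $f(y)$ be the probability that two independent copies of the chain from $y$ meet only at $y$. Two independent copies from $o$ have exactly one last common site. Hence
\begin{equation}\label{eq:last}
\sum_{y:\,y_1>n-D}g(y)^2f(y)\leq1 .
\end{equation}

\begin{lemma}\label{le:escape}
There is a constant $c_0>0$, independent of $D$ and $n$, such that $\E f(X_h)\geq c_0$ for all $h\in[n-D/2,n)$.
\end{lemma}

We first conclude the proof. Let $h=n-k$. By \eqref{eq:mom}, there is $C_0$ such that $\E[f(X_h);|X_h^\perp|\leq C_0\sqrt k]\geq c_0/2$. Since $d=3$, at most $Ck$ sites of level $h$ satisfy $|y^\perp|\leq C_0\sqrt k$. As $f\leq1$, the inequalities of Cauchy--Schwarz and Jensen give
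\[
\E\sum_{y:\,y_1=h}g(y)^2f(y)\geq\E\sum_{y}\big(\PP^\omega(X_h=y)f(y)\big)^2\geq\frac ck .
\]
Summing over $k\leq D/2$ contradicts \eqref{eq:last} when $D$ is large. \hfill$\square$

\begin{prooft}{Lemma~\ref{le:escape}}
We use Lemma~\ref{le:energy} to connect $X_h$ to two disjoint branches. Let $R$ be a large even integer, depending only on $\beta$ and $v_0$, and put $m=2(h-R)$ and $r=20R^2$. Choose a separation $v$, with $5R^2<|v|\leq6R^2$, which gives disjoint branches in $\FF^*$ with probability at least $\beta$.

For $b$ of level $h$, put $b'=b+(0,v)$. Let $E_b\in\GG_m$ be the event that there are two self-avoiding paths of length at most $2R^2$, starting from $b$ and $b'$, such that:
\begin{itemize}
\item apart from its first site, each path lies strictly below level $h$;
\item each path meets $A_m$ exactly at its last site;
\item the stopped branches from the two last sites are disjoint.
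\end{itemize}
The two paths are disjoint, because $|v|>5R^2$.

Consider the branches from the two sites lying $R/2$ levels below $b$ and $b'$. For $n$ large, they are disjoint with probability at least $3\beta/4$. On $\RR(b,r)$, conditions (R1) and (R3) show that they enter $A_m$ within $R^2$ steps, without reaching level $h$. On the same event, the parts of the columns joining their starting sites to $b$ and $b'$ avoid $A_m$. After erasing loops, we see that $\PP(E_b)\geq\beta/2$.

We apply Proposition~\ref{pr:dec} to each $\one_{X_h=b}$ and use Proposition~\ref{pr:palm}. For $R$ large,
\[
\PP\big(E_{X_h}\cap\RR(X_h,r)\big)\geq\beta/2-CR^{-1/4}-Ce^{-R^c}\geq\beta/4 .
\]
On $E_b$, we apply Lemma~\ref{le:energy} with $\Phi=\one_{X_h=b}$, which depends only on parents above level $h$. We first fill the second path, from $A_m$ up to $b'$. We continue along a shortest path in level $h$ from $b'$ to a neighbor $b''$ of $b$. Finally we fill the first path, from $A_m$ up to $b$.

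On $\mathcal N$, the branches from $b''$ and from the parent of $b$ are disjoint. When $b$ arrives, we have $G(b'')\geq e^{-r^C}$ by (R2) at time $m$, and $G\leq r^2$ at all the neighbors of $b$. So $\pi((b'',b))\geq c_1$, where $c_1>0$ depends only on $r$.

Thus, with probability at least $e^{-r^C}\beta/4$, the site $X_h$ has a neighbor $b''$ with $\pi((b'',X_h))\geq c_1$ whose branch is disjoint from that of the parent of $X_h$. Under $\PP^\omega$, branches from distinct sites are independent until they meet. The event $\{X_h=b\}$ depends only on the parents of sites which arrive after $b$. Therefore $\E f(X_h)\geq c_1e^{-r^C}\beta/4$.
\end{prooft}

\subsection{Proof of Theorem~\ref{th:coal}, (ii)}

We show that $\sup_np_n(v)\to0$ as $|v|\to\infty$. The other assertions follow. Indeed, $1-p_n(kv)\leq k(1-p_n(v))$ by translation invariance. Moreover, any given number of sites of level $0$ lie in distinct trees of $\FF^*$ with probability close to $1$, if they are far enough from each other.

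Let $\gamma$ and $\gamma'$ be possible branches from $(n,0)$ and $(n,v)$, stopped at level $0$, with first sites $X_j$ and $X_j'$ at level $j$. Put $u_j=(|v|+n-j)^{0.45}$. Call the pair \emph{separated} if, for every $j$, we have $|X_j-X_j'|\geq u_j$ and both segments of index $j$ have at most $u_j^\varepsilon$ sites. For such a pair,
\begin{equation}\label{eq:sep}
|X_j-X'_{j'}|\geq D_{jj'}=c\,(u_j^{1-\varepsilon}+|j-j'|).
\end{equation}
For large $|v|$, the number $D_{jj'}$ is much larger than $u_j^\varepsilon$ and $u_{j'}^\varepsilon$. In particular the two paths are disjoint. By Corollary~\ref{co:mix} (i), the parts of the branches after level $0$ are too short to create an intersection, with probability tending to $1$. So it suffices to show that the two branches are separated with probability tending to $1$, uniformly in $n$.

\emph{Step 1: independent branches are separated.} The condition on the segments follows from Corollary~\ref{co:mix} (i). The condition on the distances for $n-j\leq|v|$ follows from \eqref{eq:mom}. For a power of two $L\geq|v|/2$, cut the range $L\leq n-j\leq2L$ into $M=\lceil(\log L)^{10}\rceil$ blocks, and put $a=M^{-2/5}$. Esseen's inequality \cite{E} states that every random vector $Z$ in $\R^{d-1}$ satisfies
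\[
\sup_x\PP(|Z-x|\leq3a)\leq Ca^{d-1}\int_{|\xi|\leq1/a}|\E e^{i\xi\cdot Z}|\,d\xi .
\]
By \eqref{eq:cf}, two independent branches are thus within distance $3a\sqrt L$ at the beginning of a given block with probability at most $Ca^3$. By \eqref{eq:mom}, one of them moves by more than $a\sqrt L$ in a given block with probability at most $CM^{-2}$. So they stay at distance at least $a\sqrt L\geq u_j$ over the whole range, except with probability $CM^{-1/5}\leq C(\log L)^{-2}$. The sum over $L$ tends to $0$ as $|v|\to\infty$.

\emph{Step 2: comparison with independent branches.} It remains to show that
\[
\Sigma=\sum_{(\gamma,\gamma')\text{ separated}}|\Cov(\one_\gamma,\one_{\gamma'})|
\]
tends to $0$, where $\one_\gamma$ is the indicator that $\gamma$ is a branch. With the notation of Section~\ref{sec:one},
\[
\Cov(\one_\gamma,\one_{\gamma'})=\E\int_0^\infty\sum_{e_0}H_t(e_0)\,\varphi^\gamma_t(e_0)\,\varphi^{\gamma'}_t(e_0)\,dt .
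\]
We bound both factors by \eqref{eq:master}. Call a term $\Theta_{j,t}(e_0)$ \emph{exceptional} if $\kappa(X_j)>u_j^\varepsilon$ and $\rho_t(e_0)<\kappa(X_j)$. For the exceptional terms of one path, we bound the other factor by $\sum_{\gamma'}|\varphi_t^{\gamma'}(e_0)|\leq2$. By \eqref{eq:l1}, these terms contribute at most
\[
C\sum_j\E\big[\kappa(X_j)^3;\kappa(X_j)>u_j^\varepsilon\big],
\]
which tends to $0$ by Proposition~\ref{pr:palm}.

We write the product of the remaining terms as an expectation over two continuations of the process, independent given $\GG_t$. Fix $j$ and $j'$, and put $\kappa=\kappa(X_j)$, $\kappa'=\kappa(X'_{j'})$, $L=|2j-t|$ and $L'=|2j'-t|$. By \eqref{eq:sep}, for each $e_0$, one of the two distances $\rho_t(e_0)$ is at least $D_{jj'}/2$. Since the corresponding term is not exceptional, (K3) applies to it. We bound the other term by \eqref{eq:l1}. The sum over $e_0$ is then at most
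\[
C(\kappa\kappa')^4\Big((D_{jj'}+L')^{-d+\varepsilon}(1+L)^{-1+3\varepsilon}+(D_{jj'}+L)^{-d+\varepsilon}(1+L')^{-1+3\varepsilon}\Big).
\]
The mean of $(\kappa\kappa')^4$ is bounded, by the Cauchy--Schwarz inequality and Proposition~\ref{pr:palm}. Since $|L-L'|\leq CD_{jj'}$, the integral over $t$ is at most $CD_{jj'}^{-d+4\varepsilon}$. Hence
\[
\Sigma\leq o(1)+C\sum_{j,j'}D_{jj'}^{-d+4\varepsilon}\leq o(1)+C\sum_{k\geq0}(|v|+k)^{-0.45(1-\varepsilon)(d-1-4\varepsilon)} .
\]
For $d\geq4$ the last exponent is less than $-1.3$. So $\Sigma\to0$ as $|v|\to\infty$, uniformly in $n$. \hfill$\square$

\subsection{Open questions}

The rate in Theorem~\ref{th:mix} is sufficient for our purposes, but it is unlikely to be optimal. Is the true rate polynomial?

Theorem~\ref{th:coal} suggests that IDLA branches behave like coalescing random walks in $\Z^{d-1}$. Is the probability that a given source has a descendant at level $n$ of order $(\log n)/n$ for $d=3$, and of order $1/n$ for $d\geq4$?

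\begin{thebibliography}{99}

\bibitem{AG} \textsc{A.~Asselah and A.~Gaudilli\`ere} (2013). \textit{Sublogarithmic fluctuations for internal DLA.} Ann. Probab. \textbf{41}:1160--1179.

\bibitem{BSY} \textsc{A.~Bou-Rabee, V.~Silvestri and A.~Yadin} (2026). \textit{Gaussian fluctuations for Internal DLA on cylinders.} arXiv:2604.21142.

\bibitem{CCR} \textsc{N.~Chenavier, D.~Coupier and A.~Rousselle} (2020). \textit{The bi-dimensional Directed IDLA forest.} arXiv:2009.12090.

\bibitem{CCPR1} \textsc{N.~Chenavier, D.~Coupier, K.~Penner and A.~Rousselle} (2024). \textit{IDLA with sources in a hyperplane of $\Z^d$.} arXiv:2403.12590.

\bibitem{CCPR2} \textsc{N.~Chenavier, D.~Coupier, K.~Penner and A.~Rousselle} (2025). \textit{Construction of ergodic IDLA forests in $\Z^d$.} arXiv:2506.10476.

\bibitem{CZ} \textsc{F.~Comets and O.~Zeitouni} (2004). \textit{A law of large numbers for random walks in random mixing environments.} Ann. Probab. \textbf{32}:880--914.

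\bibitem{DF} \textsc{P.~Diaconis and W.~Fulton} (1991). \textit{A growth model, a game, an algebra, Lagrange inversion, and characteristic classes.} Rend. Sem. Mat. Univ. Politec. Torino \textbf{49}:95--119.

\bibitem{E} \textsc{C.-G.~Esseen} (1966). \textit{On the Kolmogorov--Rogozin inequality for the concentration function.} Z. Wahrsch. Verw. Gebiete \textbf{5}:210--216.

\bibitem{FLT} \textsc{P.~A.~Ferrari, C.~Landim and H.~Thorisson} (2004). \textit{Poisson trees, succession lines and coalescing random walks.} Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{40}:141--152.

\bibitem{GRS} \textsc{S.~Gangopadhyay, R.~Roy and A.~Sarkar} (2004). \textit{Random oriented trees: a model of drainage networks.} Ann. Appl. Probab. \textbf{14}:1242--1266.

\bibitem{GS} \textsc{T.~Garcia-Sanchez} (2025). \textit{The Directed Spanning Forest: coalescence versus dimension.} arXiv:2507.13289.

\bibitem{I} \textsc{I.~A.~Ibragimov} (1975). \textit{A note on the central limit theorem for dependent random variables.} Theory Probab. Appl. \textbf{20}:135--141.

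\bibitem{JLS12} \textsc{D.~Jerison, L.~Levine and S.~Sheffield} (2012). \textit{Logarithmic fluctuations for internal DLA.} J. Amer. Math. Soc. \textbf{25}:271--301.

\bibitem{JLS13} \textsc{D.~Jerison, L.~Levine and S.~Sheffield} (2013). \textit{Internal DLA in higher dimensions.} Electron. J. Probab. \textbf{18}, Paper No. 98.

\bibitem{JLS14} \textsc{D.~Jerison, L.~Levine and S.~Sheffield} (2014). \textit{Internal DLA and the Gaussian free field.} Duke Math. J. \textbf{163}:267--308.

\bibitem{LBG} \textsc{G.~F.~Lawler, M.~Bramson and D.~Griffeath} (1992). \textit{Internal diffusion limited aggregation.} Ann. Probab. \textbf{20}:2117--2140.

\bibitem{LL} \textsc{G.~F.~Lawler and V.~Limic} (2010). \textit{Random Walk: A Modern Introduction.} Cambridge University Press.

\bibitem{L} \textsc{E.~Lenglart} (1977). \textit{Relation de domination entre deux processus.} Ann. Inst. Henri Poincar\'e B \textbf{13}:171--179.

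\bibitem{LS} \textsc{L.~Levine and V.~Silvestri} (2019). \textit{How long does it take for internal DLA to forget its initial profile?} Probab. Theory Related Fields \textbf{174}:1219--1271.

\bibitem{LPS} \textsc{R.~Lyons, Y.~Peres and O.~Schramm} (2003). \textit{Markov chain intersections and the loop-erased walk.} Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{39}:779--791.

\bibitem{MD} \textsc{P.~Meakin and J.~M.~Deutch} (1986). \textit{The formation of surfaces by diffusion limited annihilation.} J. Chem. Phys. \textbf{85}:2320--2325.

\end{thebibliography}
\end{document}
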